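# Strictly singular perturbations and the essential growth of semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact perturbation of the generator of a $C_0$-semigroup does not change the essential growth bound. We show that a strictly singular perturbation can change it, although by Kato's theorem it preserves the essential spectrum of the generator. On a separable reflexive Banach space we construct a contraction semigroup that vanishes at time one, and a strictly singular perturbation of its generator that has empty spectrum and positive essential growth bound. It follows that the strictly singular, the strictly cosingular and the inessential operators all fail Voigt's strong convex compactness property. For strictly singular operators the failure already occurs from $\ell^2$ to $C[0,1]$. In contrast, the finitely strictly singular operators have this property on all Banach spaces, and therefore preserve the essential growth bound.

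**Keywords:** $C_0$-semigroup, bounded perturbation, essential growth bound, strictly singular operator, strong integral, convex compactness property.

**MSC:** Primary 47D06; Secondary 47A55, 46B03, 46B28.

## 1. Introduction

Let $A$ generate a $C_0$-semigroup $\{T(t)\}_{t\ge0}$ on a complex Banach space $X$ and let $B\in\mathcal L(X)$. The semigroup $\{S(t)\}_{t\ge0}$ generated by $A+B$ satisfies

$$S(t)x=T(t)x+\int_0^tT(t-\tau)BS(\tau)x\,d\tau,\qquad x\in X.\tag{1.1}$$

The essential growth bound is defined by $r_{\rm ess}(T(t))=e^{t\omega_{\rm ess}(A)}$ for $t>0$. It is related to the growth bound and the spectral bound by

$$\omega_0(A)=\max\{s(A),\omega_{\rm ess}(A)\},\tag{1.2}$$

see [4, Corollary IV.2.11]. If $B$ is compact, then $\omega_{\rm ess}(A+B)=\omega_{\rm ess}(A)$ [4, Proposition IV.2.12]. Results of this kind go back to Jörgens [7], Vidav [16] and Voigt [17]. They explain why eigenvalues decide stability for many transport, delay and population equations.

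An operator is **strictly singular** if it is not bounded below on any infinite-dimensional subspace. Kato [8] showed that such operators can replace compact operators in Fredholm perturbation theory. If $B$ is strictly singular, then so is the integrand in (1.1). The integral, however, converges only strongly. Weis [19] studied integrals of this type and treated strictly singular operators on $L^p$-spaces, and Voigt [18] then isolated the relevant property.

**Definition 1.1.** A closed subspace $\mathcal I\subseteq\mathcal L(X,Y)$ has the **strong convex compactness property** if the following holds for every finite measure space $\Omega$. Whenever $K:\Omega\to\mathcal I$ is bounded and $K(\cdot)x$ is strongly measurable for all $x$, the **strong integral** $x\mapsto\int_\Omega K(\theta)x\,d\theta$ belongs to $\mathcal I$.

The compact operators have this property [18, 19], and so do the weakly compact operators [14]. The integrability assumption in the compact case was recently relaxed in [2]. Dehici [3] considered strictly singular operators on the spaces of Gowers–Maurey and Argyros–Motakis and obtained positive results there. For general Banach spaces two questions remain, to which we have found no answer in the literature.

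i. Do the strictly singular operators have the strong convex compactness property?

ii. Is $\omega_{\rm ess}(A+B)=\omega_{\rm ess}(A)$ whenever $B$ is strictly singular?

By (1.1), a positive answer to the first question would give a positive answer to the second. We show that both answers are negative. In Theorem 5.5 we obtain a separable reflexive space on which $T(1)=0$, $B$ is strictly singular, and

$$\sigma(A+\lambda B)=\emptyset,\qquad \omega_{\rm ess}(A+\lambda B)\ge\log\lambda-1\qquad\text{for all }\lambda>e.$$

### 1.1 Structure and outline

The Dyson–Phillips series is made of integrals of products $T(t_1)B\cdots T(t_k)B$. Strict singularity forces long products to be small when the times follow a repeating pattern. We must arrange this while keeping the integrals large. In Section 2 we construct a weight on sequences of times that meets both demands.

In Section 3 we realize the weight by a sequence of age-structured equations. As in Zabczyk's example [20], these are shifted to increasingly high frequencies.

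In Section 4 we join the state spaces of these equations into one Banach space. Its norm is of the type introduced by Schlumprecht [15] and Gowers and Maurey [5], with parameters as in [1] and the coding of Maurey and Rosenthal [9]. Building a prescribed semigroup of operators into such a norm is an idea from [6]. The estimates in Section 4.3 are variants of standard ones from these papers, and we include their proofs.

In Section 5 we prove that $B$ is strictly singular and answer both questions. The new ingredients are the weight, the renormings of Lemma 4.2, and their use in the stopping argument of Proposition 5.3.

Section 6 is independent of the construction. Theorem 6.1 gives a negative answer to the first question for operators from $\ell^2$ to $C[0,1]$. Theorem 6.2 shows that both answers are positive for finitely strictly singular operators.

### 1.2 Conventions and notation

i. Scalars are complex, except in Section 6.1.

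ii. An operator is **Riesz** if its essential spectral radius is zero. The strictly singular operators form a closed ideal, and adding one to a Fredholm operator preserves the Fredholm property and the index [8]. In particular, they are Riesz.

iii. Intervals in $\mathbb N$ may be empty or unbounded. We write $I<J$ if every element of $I$ is smaller than every element of $J$.

iv. For a functional $f$ and a seminorm $p$, the notation $|f|\le p$ means that $|f(x)|\le p(x)$ for all $x$.

## 2. A weight on words

Let $\mathcal W$ be the disjoint union of the cubes $\mathcal W_k=[0,1]^k$, $k\ge1$. Its elements are called **words**. We write $|w|$ for the length of a word, $uv$ for concatenation, and $dw$ for Lebesgue measure on each cube. Put $\beta_k=1/(8k^2)$ and let $d\mu=\beta_{|w|}\,dw$. Then $\mu(\mathcal W)<1/4$.

**Definition 2.1.** A **test** is a pair $(V,\varepsilon)$, with $V\subseteq\mathcal W$ and $\varepsilon\in\{2^{-1},2^{-2},\dots\}$, such that

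i. each $V\cap\mathcal W_k$ is a finite union of closed dyadic cubes;

ii. $\mathcal W_k\subseteq V$ for all but finitely many $k$;

iii. $\mu(V)\le\varepsilon^2/4$.

By outer approximation, every closed set of $\mu$-measure less than $\varepsilon^2/4$ is contained in $V$ for some test $(V,\varepsilon)$. There are countably many tests, and we enumerate them as $(V_r,\varepsilon_r)$, $r\ge1$. Let $\kappa_r$ equal $\varepsilon_r^2$ on $V_r$ and $1$ elsewhere.

**Proposition 2.2.** *There exist $\rho:\mathcal W\to(0,\infty)$ and constants $L_r\ge1$ with the following properties.*

i. *$\rho$ is lower semicontinuous and does not depend on the first letter. It satisfies $\rho(w)\le32|w|^2$, with equality if $|w|=1$, and $\rho(uv)\le\rho(u)\rho(v)$.*

ii. *For all $r$ and all words $u_0,\dots,u_m$,*
$$\rho(u_0\cdots u_m)\le L_r\,\rho(u_0)\prod_{l=1}^m\kappa_r(u_l)\rho(u_l).$$

iii. *$\int_{\mathcal W_k}\rho\,dw\ge e^{-k}$ for all $k$.*

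*Proof.*

1. Define
$$\Theta_r(v)=\max\Big\{\prod_{l=1}^m\frac{\beta_{|v_l|}}{\kappa_r(v_l)}:\ m\ge1,\ v=v_1\cdots v_m\Big\}.$$
This function is positive and upper semicontinuous, because $V_r$ is closed. We have $\int\kappa_r^{-1}d\mu\le1/2$. Bounding the maximum by a sum therefore gives $\int_{\mathcal W}\Theta_r\,dv\le\sum_{m\ge1}2^{-m}=1$.

   Put $C_r=\varepsilon_r^{-2r}\ge4^r$, so that $\Theta_r(v)\le C_r$ when $|v|\le r$. For $w=(t_1,\dots,t_k)$ define
$$\phi(w)=\prod_{r\ge1}\ \prod_{2\le a\le b\le k}\min\Big\{1,\frac{C_r}{\Theta_r(t_a,\dots,t_b)}\Big\},\qquad\rho(w)=32k^2\phi(w).$$
Only the factors with $r<k$ can differ from one. Both $\phi$ and $32|w|^2$ are submultiplicative, and the first statement follows.

2. Let $w=u_0\cdots u_m$ with $m\ge1$. Choose a longest piece $u_s$ and put $P=\{1,\dots,m\}\setminus\{s\}$. If nonempty, the subwords $u_1\cdots u_{s-1}$ and $u_{s+1}\cdots u_m$ contribute factors to $\phi(w)$. These factors occur in none of the $\phi(u_l)$, because each of the two subwords begins with the first letter of a piece. Hence
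$$\phi(w)\le C_r^2\prod_{l=0}^m\phi(u_l)\prod_{l\in P}\frac{\kappa_r(u_l)}{\beta_{|u_l|}}.$$
Write $\alpha(u)=32|u|^2=4/\beta_{|u|}$. Then $\alpha(w)\le(m+1)^2\alpha(u_s)\le4^m\alpha(u_s)$, so
$$\rho(w)\le C_r^2\,4^{m-|P|}\alpha(u_s)\prod_{l=0}^m\phi(u_l)\prod_{l\in P}\kappa_r(u_l)\alpha(u_l).$$
If $s=0$, then $|P|=m$. If $s\ge1$, then $|P|=m-1$, and we use $4\le\alpha(u_0)$ and $\varepsilon_r^2\le\kappa_r(u_s)$. In both cases the second statement holds with $L_r=C_r^2\varepsilon_r^{-2}$.

3. The inequality $\log^+x\le x$ gives
$$-\int_{\mathcal W_k}\log\phi\,dw\le\sum_r\frac{k}{C_r}\int_{\mathcal W}\Theta_r\,dv\le k.$$
Jensen's inequality yields the third statement. ∎

We also need the weights

$$\rho_r(w)=\min\Big\{\rho(u_0)\prod_{l=1}^m\kappa_r(u_l)\rho(u_l):\ m\ge0,\ w=u_0\cdots u_m\Big\}.$$

By the proposition and the definition,

$$\rho_r\le\rho\le L_r\rho_r,\qquad\rho_r(uv)\le\rho_r(u)\kappa_r(v)\rho(v).\tag{2.1}$$

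## 3. A sequence of age-structured equations

Fix $n\ge1$. Let $\Gamma_n$ be the set of strings $\gamma=(c_1,\dots,c_k)$ with $0\le k\le n$ and entries in $\{1,\dots,n\}$. Call $(s_1,\dots,s_k)\in[0,1]^k$ **compatible** with $\gamma$ if $|s_l-c_l/n|\le2/n$ for all $l$. Put

$$g_n(\gamma)=\inf\{\rho(0,s_1,\dots,s_k):(s_1,\dots,s_k)\text{ is compatible with }\gamma\}.$$

This is positive by lower semicontinuity, and $g_n(\emptyset)=32$. Let $F_n$ be the finite-dimensional space with basis $(e_\gamma)_{\gamma\in\Gamma_n}$ and norm $\|\sum a_\gamma e_\gamma\|=\sum|a_\gamma|g_n(\gamma)$. We equip $E_n=L^2(0,1;F_n)$ with the norm

$$\|x\|_{E_n}=\max\{\|x\|_{L^1},\,n^{-1/2}\|x\|_{L^2}\}.$$

Thus $E_n$ is isomorphic to a separable Hilbert space. For $\psi_n=n\mathbf 1_{[0,1/n]}$ and $v\in F_n$ we have $\|\psi_n\otimes v\|_{E_n}=\|v\|$.

Let $T_n^0(t)$ be right translation by $t$, extended by zero. It is a contraction semigroup with $T_n^0(1)=0$. Define a finite-rank operator $B_n$ by

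$$B_n(\varphi\otimes e_\gamma)=\sum_{c=1}^n\Big(\int_{(c-1)/n}^{c/n}\varphi\Big)\,\psi_n\otimes e_{c\gamma}$$

if $\gamma$ has length less than $n$, and $B_n(\varphi\otimes e_\gamma)=0$ otherwise. One may think of a population structured by age and type, in which the type records the age classes at which the ancestors gave birth.

The map $t\mapsto T_n^0(t)B_n$ is norm continuous. By the Riemann–Lebesgue lemma we can choose $\xi_n\in\mathbb R$ such that $T_n(t)=e^{i\xi_nt}T_n^0(t)$ satisfies

$$\Big\|\int_a^bT_n(t)B_n\,dt\Big\|\le2^{-n}\qquad\text{for all }0\le a\le b\le1.\tag{3.1}$$

Let $A_n$ be the generator of $T_n$. For $w=(t_1,\dots,t_k)$ put $U_{n,w}=T_n(t_1)B_n\cdots T_n(t_k)B_n$.

**Proposition 3.1.** *The following statements hold.*

i. *$\|U_{n,w}\|\le\rho(w)$ for all $w\in\mathcal W$.*

ii. *$\|\int_QU_{n,w}\,dw\|\le2^{-n}$ for every product of intervals $Q\subseteq\mathcal W_k$.*

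iii. *If $\lambda>0$ and $S_n$ is generated by $A_n+\lambda B_n$, then for every $k\ge1$,*
$$\liminf_{n\to\infty}\int_0^{k+1}\|S_n(t)\|\,dt\ge\tfrac1{32}\lambda^ke^{-k-1}.$$

*Proof.*

i. The vector $U_{n,w}(\varphi\otimes e_\gamma)$ is a linear combination of vectors $T_n^0(t_1)\psi_n\otimes e_{\gamma'}$, where $\gamma'=(c_2,\dots,c_{k+1})\gamma$. The moduli of the coefficients have sum at most $\|\varphi\|_{L^1}$. For $2\le l\le k$ the age class $c_l$ meets $[t_l,t_l+1/n]$, so $|t_l-c_l/n|\le2/n$.

If $(s_1,\dots,s_m)$ is compatible with $\gamma$, then $(t_2,\dots,t_k,c_{k+1}/n,s_1,\dots,s_m)$ is compatible with $\gamma'$. Proposition 2.2.i now gives $g_n(\gamma')\le\rho(w)g_n(\gamma)$. Summing over $\gamma$, we obtain $\|U_{n,w}x\|_{E_n}\le\rho(w)\|x\|_{L^1}$.

ii. The integral is a product of $k$ integrals of the form (3.1).

iii. Let $x_n=\psi_n\otimes e_\emptyset$, which has norm $32$. All terms in the Dyson–Phillips series of $e^{-i\xi_nt}S_n(t)$ are positive, and the $L^1$-norm is additive on positive functions. Keeping only the $k$-th term gives
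$$32\int_0^{k+1}\|S_n(t)\|\,dt\ge\lambda^k\int_{\mathcal W_{k+1}}\|T_n^0(t_0)B_nT_n^0(t_1)\cdots B_nT_n^0(t_k)x_n\|_{L^1}\,dw.$$
Fix $w=(t_0,\dots,t_k)\in[0,1)^{k+1}$. For large $n$ no mass is lost. The integrand is then a convex combination of numbers $g_n(c_1,\dots,c_k)$ with $|t_l-c_l/n|\le2/n$. By lower semicontinuity its lower limit is at least $\rho(w)$. Apply Fatou's lemma and Proposition 2.2.iii. ∎

## 4. Construction of the space

Let $E$ be the algebraic direct sum of the spaces $E_n$, and put

$$|x|_\infty=\max_n\|x_n\|_{E_n},\qquad|x|_1=\sum_n\|x_n\|_{E_n}.$$

We identify an interval $I\subseteq\mathbb N$ with its coordinate projection. The **range** $\operatorname{ran}x$ is the smallest interval containing the support of $x$. Vectors are **successive**, written $x<y$, if their ranges are. The same terms apply to finitely supported functionals. A **block sequence** is an infinite sequence of successive nonzero vectors, and its linear span is a **block subspace**.

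### 4.1 Invariant norms

Let $T(t)$, $B$ and $U_w$ act coordinatewise on $E$, and put

$$\mathcal G=\{T(t):t\ge0\}\cup\{\rho(w)^{-1}U_wT(t):w\in\mathcal W,\ t\ge0\}.$$

The operator $T(t)U_w$ is either zero or equal to $U_{w'}$, where $w'$ differs from $w$ only in its first letter. In the latter case $\rho(w')=\rho(w)$. Hence a product of two elements of $\mathcal G$ has the form $cG$ with $c\in[0,1]$ and $G\in\mathcal G$. Since $B=U_{(0)}$, we also have $B/32\in\mathcal G$.

**Definition 4.1.** A seminorm on $E$ is **invariant** if all elements of $\mathcal G$ and all interval projections are contractions for it.

By Proposition 3.1.i, the norms $|\cdot|_\infty$ and $|\cdot|_1$ are invariant. Each test produces an equivalent invariant norm in which certain products are small.

**Lemma 4.2.** *Let $\nu$ be an invariant norm, and put*
$$\nu^r(x)=\max\Big\{\nu(x),\ \sup_{w\in\mathcal W,\,t\ge0}\frac{\nu(U_wT(t)x)}{\rho_r(w)}\Big\}.$$
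*Then $\nu^r$ is invariant, $\nu\le\nu^r\le L_r\nu$, and*
$$\nu^r(U_uU_vx)\le\varepsilon_r^2\rho(u)\rho(v)\,\nu^r(x)\qquad\text{for all }u\in\mathcal W,\ v\in V_r.\tag{4.1}$$

*Proof.* The two bounds follow from (2.1). Invariance under $T(t)$ and under interval projections is clear.

The operator $U_wT(t)U_u$ is zero or equals $U_{wu'}$ with $\rho(u')=\rho(u)$. Since $\rho_r(wu')\le\rho_r(w)\rho(u)$, we get $\nu^r(U_ux)\le\rho(u)\nu^r(x)$. For $v\in V_r$, (2.1) also gives
$$\rho_r(uv)\le\varepsilon_r^2\rho(u)\rho(v),\qquad\rho_r(wu'v)\le\varepsilon_r^2\rho_r(w)\rho(u)\rho(v).$$
These inequalities bound the two terms in the definition of $\nu^r(U_uU_vx)$ and prove (4.1). ∎

### 4.2 The implicit equation for the norm

Fix a countable set $D$ of finitely supported functionals such that, for each finite interval $I$, the elements of $D$ supported in $I$ are norm dense in $\bigoplus_{n\in I}E_n^*$.

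A **history** is a tuple $\mathfrak h=(j,f_1,j_1,\dots,f_i,j_i)$ with $i\ge0$, $j$ odd, $f_l\in D$ and $j_l$ even. There are countably many histories. Partition the even positive integers into infinite sets $\Sigma(\mathfrak h,r)$, one for each history $\mathfrak h$ and each $r\ge1$. Put $r(k)=r$ for $k\in\Sigma(\mathfrak h,r)$.

Starting with $q_0=4$, choose integers recursively so that

$$m_j\ge q_{j-1}^4,\qquad m_j\ge L_{r(j)}^2\ \text{ if $j$ is even},\qquad q_j=\big(m_j^2\,q_{j-1}^{2m_j+2}\big)^3.\tag{4.2}$$

Both sequences increase, and $\log q_j/\log m_j\to\infty$.

For a norm $\nu$, write
$$[x]^\nu_N=\sup\Big\{\sum_{l=1}^N\nu(I_lx):I_1<\dots<I_N\Big\}.$$
Let $\mathcal N$ be the set of invariant norms between $|\cdot|_\infty$ and $|\cdot|_1$. For $\nu\in\mathcal N$ and even $j$, put

$$\nu_j(x)=m_j^{-1}[x]_{q_j}^{\nu^{r(j)}}.$$

For odd $j$, call a sequence $(f_i,j_i)_{i=1}^{q_j}$ **$j$-special** for $\nu$ if

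- $f_1<\dots<f_{q_j}$ belong to $D$, and $j<j_1<\dots<j_{q_j}$;
- each $j_i$ belongs to $\Sigma((j,f_1,j_1,\dots,f_{i-1},j_{i-1}),r)$ for some $r$;
- $|f_i|\le\nu_{j_i}$ for every $i$.

For odd $j$ we then define

$$\nu_j(x)=m_j^{-1}\sup\Big|\sum_{i=1}^{q_j}f_i(GIx)\Big|.$$

The supremum is over all $j$-special sequences, all $G\in\mathcal G$ and all intervals $I$.

**Proposition 4.3.** *There exists $\nu\in\mathcal N$ such that $\nu=\max\{|\cdot|_\infty,\sup_j\nu_j\}$.*

*Proof.* Let $\nu\in\mathcal N$. Every $\nu_j$ is an invariant seminorm. For even $j$ we have $\nu_j(x)\le m_j^{-1/2}[x]^\nu_{q_j}\le|x|_1$. For odd $j$ we use
$$|f_i(GIx)|\le\nu_{j_i}\big((I\cap\operatorname{ran}f_i)x\big)\tag{4.3}$$
to obtain $\nu_j\le|\cdot|_1$ again.

So the right-hand side of the equation defines a map from $\mathcal N$ to itself. It is order preserving, because enlarging $\nu$ enlarges the even seminorms and hence the collection of special sequences. Since $\mathcal N$ has a least element and is closed under pointwise suprema, the Knaster–Tarski theorem gives a fixed point. ∎

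We fix such a norm and write $\|\cdot\|$, $\|\cdot\|_j$ and $[\cdot]_N$ for the associated quantities. Let $X$ be the completion of $E$. The spaces $E_n$, with their original norms, form a Schauder decomposition of $X$. The operators $T(t)$ extend to a contraction $C_0$-semigroup with $T(1)=0$, and $B$ extends to an operator of norm at most $32$.

The definitions and (4.3) give, for every $j$,

$$\|x\|_j\le m_j^{-1/2}[x]_{q_j}\le m_j^{-1/2}|x|_1.\tag{4.4}$$

For even $j$ and successive vectors $x_1<\dots<x_{q_j}$, we have

$$\|x_1+\dots+x_{q_j}\|\ge m_j^{-1}\big(\|x_1\|+\dots+\|x_{q_j}\|\big).\tag{4.5}$$

### 4.3 Estimates for block sequences

**Lemma 4.4.** *Let $\nu$ be an invariant norm equivalent to $\|\cdot\|$. For every $N$, each block subspace contains a vector $x$ with $\nu(x)=1$ and $[x]^\nu_N\le4$.*

*Proof.* Put $M=2N$. Suppose that $\nu(x_1+\dots+x_M)\le N\max_l\nu(x_l)$ for all successive vectors in the subspace. By iteration, a sum of at most $M^s$ successive $\nu$-normalized vectors has $\nu$-norm at most $N^s$.

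For even $j$, choose $s$ with $M^{s-1}<q_j\le M^s$. Then (4.5) gives $cq_j/m_j\le N^s\le2^{-s}Mq_j$, with $c>0$ independent of $j$. This contradicts $\log q_j/\log m_j\to\infty$.

Hence there is a sum $x=x_1+\dots+x_M$ of successive vectors with $\nu(x)=1$ and $\nu(x_l)\le1/N$. An interval cuts at most two of the summands, so $[x]^\nu_N\le(M+2N)/N=4$. ∎

Call $z_1<\dots<z_{q_j}$ **$j$-controlled** if $\|z_i\|\le5$ for all $i$, and $\sum_i\|z_i\|_k\le10$ for every $k>j$. For an interval $J\subseteq\{1,\dots,q_j\}$ write $z_J=\sum_{i\in J}z_i$.

**Lemma 4.5.** *Suppose that $(z_i)$ is $j$-controlled, that $\eta\ge0$, and that*
$$\|z_J\|_j\le5q_j^{2/3}+\eta|J|\qquad\text{for all intervals }J.$$
*Then $[z_1+\dots+z_{q_j}]_{q_{j-1}}\le(\eta+15m_j^{-2})q_j$.*

*Proof.* Put $N=q_{j-1}$, $a=10q_j^{2/3}$ and $b_d=\max\{\eta,5\cdot2^{-d}\}$. We prove by induction on $d\ge0$ that $\|z_J\|\le aN^{2d}+b_d|J|$ for all $J$. The case $d=0$ is trivial.

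Assume the estimate for $d$. An interval projection of $z_J$ is a vector $z_{J'}$ plus at most two vectors of norm at most $5$. Disjoint projections give disjoint sets $J'$. Therefore
$$[z_J]_N\le N(10+aN^{2d})+b_d|J|\le aN^{2d+2}+b_d|J|.\tag{4.6}$$
For $k<j$, (4.4) gives $\|z_J\|_k\le\frac12[z_J]_N$. The hypotheses bound $\|z_J\|_k$ for $k\ge j$, and $|z_J|_\infty\le5$. The implicit equation now gives the estimate for $d+1$.

Finally, take $d=m_j$ in (4.6). Then $aN^{2d+2}=10q_j/m_j^2$ by (4.2), and $b_d\le\eta+5/m_j^2$. ∎

**Lemma 4.6.** *Let $(x_N)$ be a block sequence with $[x_N]_N\le4$ for all $N$. For every $j$ it has a $j$-controlled subsequence $z_i=x_{N_i}$ with $N_1\ge q_j$.*

*Proof.* Put $k_0=j$. Recursively choose increasing indices $N_i\ge q_{k_{i-1}}$, followed by $k_i>k_{i-1}$ such that $m_k^{-1/2}|z_i|_1\le1/q_j$ for all $k>k_i$.

By (4.4), $\|z_i\|_k\le1/q_j$ if $k>k_i$. If $j<k\le k_{i-1}$, then $\|z_i\|_k\le4m_{j+1}^{-1/2}\le4/q_j$. For fixed $k>j$ at most one index $i$ falls under neither case, and it contributes at most $4$. ∎

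For even $k$, call $y\in E$ **$k$-exact** if

$$\|y\|\le5,\qquad\|y\|_k\ge1,\qquad\|y\|_{k'}\le5m_{\min\{k,k'\}}^{-1/2}\quad\text{for all }k'\ne k.$$

**Proposition 4.7.** *Every block subspace contains a $k$-exact vector, for every even $k$.*

*Proof.* Apply Lemma 4.4 to $\nu=\|\cdot\|^{r(k)}$, and then apply Lemma 4.6. We obtain a $k$-controlled sequence with $\nu(z_i)=1$ and $\|z_i\|_k\le4/m_k$. Put $y=(m_k/q_k)\sum_iz_i$. Then $\|y\|_k\ge1$.

Lemma 4.5 with $\eta=4/m_k$ gives $[y]_{q_{k-1}}\le5$. This bounds $\|y\|$ and, by (4.4), it bounds $\|y\|_{k'}$ for $k'<k$. For $k'>k$ we have $\|y\|_{k'}\le10m_k/q_k\le5m_k^{-1/2}$. ∎

**Proposition 4.8.** *The space $X$ is separable and reflexive.*

*Proof.* A Banach space with a shrinking, boundedly complete Schauder decomposition into reflexive spaces is reflexive [13]. Bounded completeness follows from (4.5), because $q_j/m_j\to\infty$.

If the decomposition were not shrinking, there would be a norm-one functional $f$, a number $\delta>0$ and a normalized block sequence on which $f\ge\delta$. Form successive averages $x_N$ of $2N$ terms of this sequence. Then $f(x_N)\ge\delta$ and $[x_N]_N\le2$. Lemmas 4.6 and 4.5, with $\eta=2m_j^{-1/2}$, give $\delta\le2m_j^{-1/2}+15m_j^{-2}$ for every $j$. This is impossible. ∎

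## 5. Strict singularity and essential growth

To prove that $B$ is strictly singular, we construct a special sequence that is large on a sum of exact vectors. We then show that all its images under $\mathcal G$ are small on the image of that sum under $B$. For most words this comes from cancellation. The remaining words are covered by a test.

### 5.1 Preparatory results

**Lemma 5.1.** *Let $k$ be even, let $(V,\varepsilon)=(V_{r(k)},\varepsilon_{r(k)})$, and let $y$ be $k$-exact. There exists $f\in D$ with $\operatorname{ran}f\subseteq\operatorname{ran}y$ and $|f|\le\|\cdot\|_k$ such that*
$$\operatorname{Re}f(y)\ge\varepsilon/2,\qquad|f(U_vy)|\le\varepsilon^2\rho(v)\quad\text{for all }v\in V.$$

*Proof.* The operators $U_w$ commute with interval projections, so (4.1) also holds for $\|\cdot\|_k$. Define
$$p(x)=\max\Big\{\varepsilon\|x\|_k,\ \sup_{u\in V}\frac{\|U_ux\|_k}{\rho(u)}\Big\}.$$
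Then $\varepsilon\|\cdot\|_k\le p\le\|\cdot\|_k$, and (4.1) gives $p(U_vx)\le\varepsilon\rho(v)p(x)$ for $v\in V$.

By the Hahn–Banach theorem there is $f_0$ with $|f_0|\le p$ and $f_0(y)=p(y)\ge\varepsilon$. Interval projections are contractive for $p$, so we may assume that $f_0$ is supported in $\operatorname{ran}y$. The functional $f_1=3\varepsilon f_0/(4p(y))$ satisfies
$$|f_1|\le\tfrac34\|\cdot\|_k,\qquad f_1(y)=\tfrac34\varepsilon,\qquad|f_1(U_vy)|\le\tfrac34\varepsilon^2\rho(v)\quad(v\in V).$$
Since $\|\cdot\|_k$ is an equivalent norm, there is $f\in D$ supported in $\operatorname{ran}y$ with $|f-f_1|\le(\varepsilon^2/20)\|\cdot\|_k$. It has the required properties. ∎

**Lemma 5.2.** *For $H\in L^2(\mu)$ and $\delta>0$ there exists $N$ with the following property. If $y\in E$ is supported in $[N,\infty)$, $\|y\|\le5$ and $|f|\le\|\cdot\|$, then $h(w)=f(U_wy)/\rho(w)$ satisfies $|\int h\overline H\,d\mu|\le\delta$.*

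*Proof.* All these functions satisfy $|h|\le5$. It therefore suffices to consider $H$ in a set with dense linear span in $L^2(\mu)$. The functions $\rho\mathbf 1_Q$, with $Q$ a product of intervals in some $\mathcal W_k$, form such a set. For these, Proposition 3.1.ii gives
$$\Big|\int h\rho\mathbf 1_Q\,d\mu\Big|\le\Big\|\int_QU_wy\,dw\Big\|\le5\sum_{n\ge N}2^{-n}.\qquad∎$$

**Proposition 5.3.** *Let $Y$ be a block subspace and let $\varepsilon\in\{2^{-1},2^{-2},\dots\}$. There is a nonzero $y\in Y$ with $\|By\|\le128\varepsilon\|y\|$.*

*Proof.* Choose an odd $j$ so large that $q=q_j$ satisfies $8q^{-1/3}<\varepsilon^2/4$, and that $m_j\ge15\varepsilon^{-2}$. Put $\Lambda=q^{2/3}$.

1. We construct a $j$-special sequence $(f_i,j_i)_{i\le q}$ and successive $j_i$-exact vectors $y_i\in Y$. Write
$$h_i(w)=\frac{f_i(U_wy_i)}{\rho(w)},\qquad H_i=h_1+\dots+h_i,\qquad H_0=0.$$
We maintain the estimate $\|H_i\|_{L^2(\mu)}^2\le8i$.

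   Suppose the first $i-1$ terms have been chosen. The set $Z_i=\{w:|H_{i-1}(w)|\ge\Lambda\}$ is closed, because $w\mapsto f_l(U_wy_l)$ is continuous and $\rho$ is lower semicontinuous. Moreover,
$$\mu(Z_i)\le8q/\Lambda^2<\varepsilon^2/4.$$
Choose a test $(V_r,\varepsilon_r)$ with $\varepsilon_r=\varepsilon$ and $Z_i\subseteq V_r$. Then choose
$$j_i\in\Sigma((j,f_1,j_1,\dots,f_{i-1},j_{i-1}),r)$$
larger than $j$ and all previous $j_l$.

   Proposition 4.7 provides a $j_i$-exact vector $y_i\in Y$ after the previous ones, supported as far out as we wish. Let $f_i$ be given by Lemma 5.1. By Lemma 5.2 we can ensure that $|\int h_i\overline{H_{i-1}}\,d\mu|\le1/2$. Since $|h_i|\le5$ and $\mu(\mathcal W)<1/4$, the required estimate for $H_i$ follows.

2. We claim that for every word $w$ and every interval $J\subseteq\{1,\dots,q\}$,
$$\Big|\sum_{i\in J}h_i(w)\Big|\le2\Lambda+5+\varepsilon^2|J|.\tag{5.1}$$
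By construction, $|h_i(w)|\le\varepsilon^2$ whenever $|H_{i-1}(w)|\ge\Lambda$. If this happens for all $i\in J$, we are done. Otherwise let $a$ and $b$ be the first and last indices $i\in J$ with $|H_{i-1}(w)|<\Lambda$. The terms from $a$ to $b$ sum to $H_{b-1}(w)+h_b(w)-H_{a-1}(w)$, which has modulus at most $2\Lambda+5$. Each remaining term has modulus at most $\varepsilon^2$.

3. Put $z_i=By_i/32$. For $k>j$ with $k\ne j_i$, invariance and exactness give
$$\|z_i\|_k\le\|y_i\|_k\le5m_{j+1}^{-1/2}\le5q^{-2}.\tag{5.2}$$
Also $\|z_i\|\le5$. Hence $(z_i)$ is $j$-controlled.

4. We estimate $\|z_J\|_j$. Let $(f'_l,j'_l)$ be any $j$-special sequence, let $G\in\mathcal G$, and let $I$ be an interval. The vector $Iz_J$ equals $z_{J'}$, for a subinterval $J'\subseteq J$, plus at most two vectors of norm at most $5$. These two contribute at most $10$ to $\|z_J\|_j$.

   Consider the sum $\sum_l\sum_{i\in J'}f'_l(Gz_i)$. By (5.2), the pairs with $j'_l\ne j_i$ contribute at most $5$ in total. If $j'_l=j_i$, then the corresponding histories coincide, because the sets $\Sigma(\mathfrak h,r)$ are disjoint. In that case $l=i$, and the two special sequences agree before the $i$-th term. Thus the remaining pairs are of the form $(i,i)$ with $i\le i_0$, for some $i_0\ge0$, and $f'_i=f_i$ for $i<i_0$. The pair $(i_0,i_0)$ contributes at most $5$.

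   By Proposition 2.2.i, $GB/32=cU_w/\rho(w)$ for some word $w$ and some $c\in[0,1]$. So $f_i(Gz_i)=ch_i(w)$, and (5.1) applies to the terms with $i<i_0$. Altogether,
$$\|z_J\|_j\le10+\frac{2\Lambda+15+\varepsilon^2|J|}{m_j}\le5q^{2/3}+\frac{\varepsilon^2}{m_j}|J|.$$

5. Put $y=\sum_iy_i$. Lemma 4.5 gives
$$\|By\|\le32\Big(\frac{\varepsilon^2}{m_j}+\frac{15}{m_j^2}\Big)q\le\frac{64\varepsilon^2q}{m_j}.$$
On the other hand, the special sequence from the first step gives
$$\|y\|\ge\frac1{m_j}\sum_i\operatorname{Re}f_i(y_i)\ge\frac{\varepsilon q}{2m_j}.\qquad∎$$

The spaces $E_n$ are infinite-dimensional, so passing to arbitrary subspaces requires a short additional argument.

**Proposition 5.4.** *The operator $B$ is strictly singular on $X$.*

*Proof.* Suppose that $B$ is bounded below on an infinite-dimensional closed subspace $Y$. Let $P_N$ be the projection onto $E_1\oplus\dots\oplus E_N$.

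If no $P_N$ is bounded below on $Y$, a gliding hump argument gives a sequence in $Y$ that is an arbitrarily small summable perturbation of a normalized block sequence. Then $B$ is bounded below on a block subspace, contrary to Proposition 5.3.

Otherwise $Y$, and hence $BY$, is isomorphic to a Hilbert space. Take a normalized sequence in $BY$ equivalent to the unit vector basis of $\ell^2$. It is weakly null, and every $P_N$ has finite rank on $BY$. A subsequence is therefore a small summable perturbation of a block sequence. Now (4.5) gives $q_j/m_j\le Cq_j^{1/2}$ for all even $j$, with $C$ independent of $j$. This contradicts (4.2). ∎

### 5.2 The answers to the two questions

**Theorem 5.5.** *There exist a separable reflexive complex Banach space $X$, a contraction $C_0$-semigroup $\{T(t)\}_{t\ge0}$ on $X$ with generator $A$, and a strictly singular operator $B\in\mathcal L(X)$ such that:*

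i. *$T(1)=0$, and hence $\omega_{\rm ess}(A)=-\infty$;*

ii. *$\sigma(A+\lambda B)=\emptyset$ for every $\lambda\in\mathbb C$;*

iii. *$\omega_{\rm ess}(A+\lambda B)=\omega_0(A+\lambda B)\ge\log\lambda-1$ for every $\lambda>e$.*

*Proof.* We use the objects constructed above. In view of Propositions 4.8 and 5.4, only the last two statements need proof.

1. For $z\in\mathbb C$ we have $R(z,A)=\int_0^1e^{-zt}T(t)\,dt$. The operator $K=\lambda R(z,A)B$ is strictly singular, so $\mathrm{Id}-K$ is Fredholm of index zero.

   Moreover, $K$ commutes with the coordinate projections. On $E_n$ it satisfies $K^{n+1}=0$, because $B_n$ increases the length of strings and $T_n$ preserves it. Hence $\mathrm{Id}-K$ is injective, and therefore invertible. As $K$ takes values in the domain of $A$, the operator $z-A-\lambda B=(z-A)(\mathrm{Id}-K)$ is invertible too.

2. Let $\lambda>e$ and let $S$ be generated by $A+\lambda B$. By the Dyson–Phillips series, its restriction to $E_n$ is $S_n$. If $\|S(t)\|\le Me^{\omega t}$ with $\omega>0$, then Proposition 3.1.iii gives
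$$\tfrac1{32}\lambda^ke^{-k-1}\le M(k+1)e^{\omega(k+1)}\qquad\text{for all }k.$$
Thus $\omega\ge\log\lambda-1$. Since $\log\lambda-1>0$, it follows that $\omega_0(A+\lambda B)\ge\log\lambda-1$. The spectrum is empty, so (1.2) completes the proof. ∎

**Corollary 5.6.** *The following statements hold.*

i. *On $X$, the strong integral of a strongly continuous family of strictly singular operators on $[0,1]$ need not be Riesz. In particular, neither the strictly singular nor the inessential operators on $X$ have the strong convex compactness property.*

ii. *On $X^*$, a strictly cosingular perturbation can change the essential growth bound, and the strictly cosingular operators fail the strong convex compactness property.*

*Proof.* For $\lambda>e$, (1.1) gives
$$S(1)x=\lambda\int_0^1T(1-\tau)BS(\tau)x\,d\tau,$$
while $r_{\rm ess}(S(1))>1$. Every strictly singular operator is inessential, and every inessential operator is Riesz. This proves the first statement.

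Since $X$ is reflexive, the adjoint semigroups are strongly continuous. An operator with strictly singular adjoint is strictly cosingular [12], so $B^*$ is strictly cosingular. The strictly cosingular operators form an ideal of Riesz operators, and taking adjoints preserves essential spectra. The second statement follows. ∎

## 6. Classical spaces and finite strict singularity

### 6.1 A family of operators on Hilbert space

*In this subsection the scalars are real. The complex case follows by complexification.*

We use the following theorem of Odell and Schlumprecht [11]. There are subsets $\mathcal C_k$ of the unit sphere of $\ell^2$ and numbers $\delta_k\downarrow0$ such that each $\mathcal C_k$ has distance zero from every infinite-dimensional subspace, and

$$|\langle x,y\rangle|\le\delta_{\min\{k,l\}}\qquad\text{for }x\in\mathcal C_k,\ y\in\mathcal C_l,\ k\ne l.$$

After enlarging the sets and the numbers slightly, we may assume that every $\mathcal C_k$ meets every infinite-dimensional subspace. We may then discard from $\mathcal C_k$ all vectors that do not vanish on the first $k$ coordinates.

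**Theorem 6.1.** *There exist a compact metric probability space $\Omega$ and a strongly continuous family of strictly singular contractions $K(\theta):\ell^2\to C[0,1]$, $\theta\in\Omega$, whose strong integral is an isomorphic embedding.*

*Proof.*

1. For $r\ge1$ choose a set $\Omega_r$ of $2^{5r+6}$ integers $k\ge r$ with $\delta_k\le1/|\Omega_r|$. Any choice of vectors $x_k\in\mathcal C_k$, $k\in\Omega_r$, has a Gram matrix of norm at most $2$. So for $\|f\|\le1$, at most $2\cdot4^{r+1}$ indices $k\in\Omega_r$ satisfy $\sup_{x\in\mathcal C_k}|\langle f,x\rangle|>2^{-r-1}$.

   Let $P_i$ be the projection onto the first $i$ coordinates. Since $\|P_if-P_{i'}f\|^2=\big|\|P_if\|^2-\|P_{i'}f\|^2\big|$, the set $\{P_if:i\ge1\}$ contains a $2^{-r-1}$-net of at most $4^{r+1}$ points. Consequently, the proportion of $k\in\Omega_r$ for which
$$\sup_i\sup_{x\in\mathcal C_k}|\langle P_if,x\rangle|>2^{-r}$$
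is at most $2^{-r-1}$.

2. Give $\Omega=\prod_r\Omega_r$ the product $\mathbb P$ of the uniform measures. Call $i$ *good* for $(f,\theta)$ if $|\langle P_{i'}f,x\rangle|\le2^{-r}$ for all $i'\le i$, all $r$ and all $x\in\mathcal C_{\theta_r}$. Let $f^\theta$ be the restriction of $f$ to its good coordinates. The first step gives $\mathbb P(f^\theta=f)\ge1/2$.

   Define a contraction from $\ell^2$ to the space of bounded functions on the unit ball of $\ell^2$ by
$$(K(\theta)x)(f)=\langle x,f^\theta\rangle.$$
Whether $i$ is good depends only on the coordinates $\theta_r$ with $r<i$. Thus $K(\cdot)e_i$ is continuous and takes finitely many values. It follows that $K$ is strongly continuous and takes values in one separable closed subspace. We embed that subspace isometrically in $C[0,1]$.

3. For $x\in\mathcal C_{\theta_r}$ we have $\|K(\theta)x\|\le2^{-r}$. Every infinite-dimensional subspace contains such an $x$ for each $r$, so $K(\theta)$ is strictly singular. For a unit vector $x$, evaluation at $f=x$ gives
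$$\Big\|\int K(\theta)x\,d\mathbb P\Big\|\ge\int\|x^\theta\|^2\,d\mathbb P\ge\tfrac12.\qquad∎$$

### 6.2 A positive result

An operator $K$ is **finitely strictly singular** if, for every $\delta>0$, all subspaces of sufficiently large finite dimension contain a unit vector $x$ with $\|Kx\|<\delta$. These operators form a closed ideal between the compact and the strictly singular operators.

We use Dvoretzky's theorem together with Milman's quantitative form of it [10]. The latter states that there is an absolute constant $c_0>0$ with the following property. If a seminorm $p\le|\cdot|$ on $\ell_2^n$ has mean $M$ on the Euclidean sphere, then $p\ge\frac12M|\cdot|$ on a subspace of dimension at least $\lfloor c_0M^2n\rfloor$.

**Theorem 6.2.** *For all Banach spaces $X$ and $Y$, the finitely strictly singular operators from $X$ to $Y$ have the strong convex compactness property. If $B$ in (1.1) is finitely strictly singular, then $S(t)$ and $T(t)$ have the same Fredholm essential spectrum for all $t\ge0$. In particular, $\omega_{\rm ess}(A+B)=\omega_{\rm ess}(A)$.*

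*Proof.* We may assume that the measure is a probability measure and that $\|K(\theta)\|\le1$. Suppose that the strong integral $\overline K$ is not finitely strictly singular. By Dvoretzky's theorem there are $c>0$ and operators $J_n:\ell_2^n\to X$ with
$$\tfrac12|x|\le\|J_nx\|\le|x|,\qquad\|\overline KJ_nx\|\ge c|x|.$$
Let $M_n(\theta)$ be the mean of $\|K(\theta)J_nx\|$ over the Euclidean sphere. Fubini's theorem gives $\int M_n\,d\theta\ge c$.

On the other hand, $M_n(\theta)\to0$ for every $\theta$. Otherwise Milman's estimate would show that $K(\theta)$ is uniformly bounded below on subspaces of arbitrarily large dimension. Dominated convergence now gives a contradiction.

For the remaining statements, (1.1) shows that $S(t)-T(t)$ is finitely strictly singular, and Kato's theorem applies. ∎

## 7. Conclusion and outlook

Kato's perturbation theorem does not pass from generators to the semigroups they generate, even on separable reflexive spaces. A strictly singular perturbation can turn a semigroup that vanishes in finite time into one that grows exponentially, without creating any spectrum. Finite strict singularity excludes this on every Banach space.

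By (4.5), the space in Theorem 5.5 has no nontrivial type. We do not know whether the essential growth bound is stable under strictly singular perturbations on uniformly convex spaces, or on UMD spaces. Our construction also relies on the oscillating factors $e^{i\xi_nt}$, so it leaves open the case of positive semigroups and positive perturbations on Banach lattices.
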